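\documentclass[onecolumn,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\lsec}[1]{\medskip\textit{#1.---}}

\begin{document}

\title{The Many-Body Spectral Form Factor of Free Fermions at Every Dyson Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free fermions with random matrix quasienergies have an exponentially growing spectral form factor (SFF), which has been solved in closed form for the circular unitary ensemble. We obtain closed forms for the orthogonal and symplectic ensembles, and along their crossovers to the unitary ensemble, at every system size $L$ and integer time $t$. The orthogonal scaling function is elementary and has third-order singularities. The symplectic one has logarithmic cusps and overshoots its plateau. We then prove the scaling collapse for every Dyson index $\beta>0$ and every positive moment of the SFF, without using a determinantal or Pfaffian structure. We also prove that the ramp obeys $\ln K=(2/\beta)\,t\ln(L/t)+O(t)$, uniformly up to the single-particle Heisenberg time.
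\end{abstract}

\maketitle

Spectral statistics are among the most widely used probes of quantum chaos. In a chaotic system the spectral form factor (SFF) rises along a linear ramp whose slope identifies the symmetry class~\cite{Berry,Haake}, and a few interacting models allow this to be derived~\cite{Bertini}. Non-interacting fermions that fill chaotic single-particle levels behave differently: their many-body ramp is exponential~\cite{Winer,Liao}.

Flynn, Vidmar and Ikeda found an exact solution for such a ramp by taking the levels from the circular unitary ensemble (CUE)~\cite{FVI}. For the orthogonal and symplectic ensembles (COE and CSE) they constructed transfer matrices~\cite{IVF}, observed a scaling collapse numerically, and left the scaling functions open. Li extended the model to paraparticles and treated the CSE numerically~\cite{Li}. In mathematical terms, the SFF at time $t$ is a moment of the characteristic polynomial with $t$ singular points. Such moments are now understood at every Dyson index when the number of points is fixed~\cite{AN,CMNN}. The ramp, however, requires this number to grow in proportion to the matrix size.

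In this Letter we solve the COE and CSE models in closed form and identify their scaling functions. We then prove the scaling collapse for an arbitrary Dyson index and determine the leading growth of the ramp. Finally, we solve the crossovers in which time-reversal symmetry is gradually broken. The longer proofs are in the appendices.

\lsec{Model}
Let $e^{i\theta_1},\dots,e^{i\theta_L}$ be the eigenvalues of a random $L\times L$ unitary, and let $\mU=\exp(-i\sum_j\theta_jn_j)$ act on $L$ fermion modes. At integer times $t\ge1$ the SFF is
\begin{equation}
K(L,t)=\big\langle|\tr\,\mU^t|^2\big\rangle=\Big\langle\prod_{j=1}^Lg(t\theta_j)\Big\rangle,\qquad g(\varphi)=2+2\cos\varphi .
\end{equation}
For the CSE, $L$ is even and the levels form $L/2$ Kramers doublets. (Ref.~\cite{IVF} uses $L$ for the number of doublets.)

We also consider the circular $\beta$ ensemble, whose density is proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$, and the moments
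\begin{equation}
K_{\beta,s}(L,t)=\big\langle|\tr\,\mU^t|^{2s}\big\rangle_\beta,\qquad \beta,s>0 .
\end{equation}
The COE, CUE and CSE form factors are $K_{1,1}(L,t)$, $K_{2,1}(L,t)$ and $K_{4,2}(L/2,t)$. Throughout, $x=t/L$ and $\nu=L/t$, and we write $L=Nt+r$ with $0\le r<t$. The main result of Ref.~\cite{FVI} is
\begin{equation}\label{eq:CUE}
K_{\rm CUE}(L,t)=(N+2)^r(N+1)^{t-r}.
\end{equation}
Its factorized form also follows from Rains' theorem on powers of Haar unitaries~\cite{Rains}.

\lsec{Exact spectral form factors}
Let $\Lambda_m=\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\}$, with $\Lambda_0$ empty. For all $L$ and $t$ we find
\begin{equation}\label{eq:main}
K(L,t)=\prod_{q\in\Lambda_r}G_{N+1}(q/t)\prod_{q\in\Lambda_{t-r}}G_N(q/t),
\end{equation}
where, with $a_n^2=(n+1)(n+3)/12$ and $b_n=(n+1)/2$,
\begin{align}
\text{COE:}\quad G_n(c)&=\frac{(n+2)(n+3)}{6}\left[\frac{1-c^2/a_n^2}{1-c^2/b_n^2}\right]^{1/2},\label{eq:GO}\\
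\text{CSE:}\quad G_n(c)&=\Bigg[(n+2)(b_n^2-c^2)\sum_{u\in\Lambda_{n+2}\setminus\{0\}}\frac{u^2}{u^2-c^2}\Bigg]^{1/2}.\label{eq:GS}
\end{align}
All arguments satisfy $|c|<1/2$, and $G_0=1$. The CUE formula~\eqref{eq:CUE} is the case $G_n=n+1$. At $t=1$ we recover the known moments $(L+2)(L+3)/6$ for the COE and $(L+1)(L+2)/2$ for the CSE~\cite{KS}.

The logarithm of Eq.~\eqref{eq:main} consists of two midpoint sums with mesh $1/t$. The function $\ln[G_n(c)/G_n(0)]$ is a sum of two terms that are monotone in $|c|$. Both are $O(1+|\ln(1-2|c|)|)$, uniformly in $n$. Replacing the sums by integrals therefore gives, uniformly in $L$ and $t$,
\begin{equation}\label{eq:f}
\ln K(L,t)=Lf(t/L)+O(\ln(t+1)),\qquad
\frac{f(x)}{x}=I_{N+1}\!\left(\frac\rho2\right)+I_N\!\left(\frac{1-\rho}2\right).
\end{equation}
Here $1/x=N+\rho$ with $0\le\rho<1$, and $I_n(h)=\int_{-h}^h\ln G_n(c)\,dc$. For the COE the integral is elementary:
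\begin{equation}
\begin{aligned}
I_n(h)&=2h\ln\frac{(n+2)(n+3)}6+\Xi(a_n,h)-\Xi(b_n,h),\\
\Xi(a,h)&=(a+h)\ln(1+h/a)-(a-h)\ln(1-h/a).
\end{aligned}
\end{equation}
These are the scaling functions sought in Ref.~\cite{FVI}.

The symmetry classes differ sharply at the times $t=L/N$. Put $\Psi(\nu)=\nu f(1/\nu)$, so that
\begin{equation}
\Psi'(\nu)=\ln G_{N+1}\!\left(\tfrac\rho2\right)-\ln G_N\!\left(\tfrac{1-\rho}2\right).
\end{equation}
For the CUE this slope jumps at every integer $\nu\geq1$. For the COE, Eq.~\eqref{eq:GO} gives $G_N(\frac12)^2=G_{N+1}(0)G_{N-1}(0)$, so $\Psi'$ is continuous. Since $G_n$ is even, $\Psi''$ is continuous as well. The first discontinuity is
\begin{equation}
\Psi'''(N^+)-\Psi'''(N^-)=\frac{36}{N^2(N+4)^2}.
\end{equation}
For the CSE, $G_N(c)$ diverges as $c\to\frac12$ when $N\ge2$ is even, so the slope diverges logarithmically at those times. Moreover $G_1=\sqrt6$ and $G_2(c)^2=20+16/(1-4c^2)\ge36$. The CSE form factor thus equals its plateau value $6^{L/2}$ for $t\ge L-1$. It exceeds that value by a factor exponential in $L$ when $x$ is fixed in $[\frac12,1)$.

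\lsec{Calculation}
For an $L$-element set $S\subset\Lambda_L+\mathbb Z$, let
\begin{equation}
\chi_S=\frac{\det[e^{ik\theta_j}]_{k\in S}}{\det[e^{ip\theta_j}]_{p\in\Lambda_L}}
\end{equation}
be the corresponding character of $U(L)$. Multiply the $j$th column of the denominator by $g(t\theta_j)$ and apply the Cauchy--Binet formula. This gives
\begin{equation}\label{eq:char}
\prod_jg(t\theta_j)=\sum_S\det(T_S)\,\chi_S,\qquad T_{pk}=\delta_{k,p-t}+2\delta_{k,p}+\delta_{k,p+t}\quad(p\in\Lambda_L),
\end{equation}
where $T_S$ keeps the columns in $S$.

Suppose first that $L$ is even, so that all $k$ are half-integers. The denominator of $\chi_S$ is proportional to the COE density when the angles are ordered. For doubled levels, its confluent form is proportional to the CSE density. De Bruijn's identities~\cite{deBruijn,Mehta} then express $\langle\chi_S\rangle$ as the Pfaffian of
\begin{equation}
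\iint\operatorname{sgn}(\theta'-\theta)\,e^{ik\theta+il\theta'}d\theta\,d\theta'=\frac{4\pi}{ik}\,\delta_{k+l,0}
\qquad\text{or}\qquad
\int(l-k)\,e^{i(k+l)\theta}d\theta=-4\pi k\,\delta_{k+l,0},
\end{equation}
respectively, up to a constant fixed by $\chi_{\Lambda_L}=1$. Hence
\begin{equation}\label{eq:J}
\langle\chi_S\rangle=\frac{\Pf J_S}{\Pf J_{\Lambda_L}},\qquad J_{kl}=\frac{\delta_{k+l,0}}{w(k)},\qquad
w(k)=\begin{cases}k&\text{(COE)},\\1/k&\text{(CSE)},\end{cases}
\end{equation}
where $J_S$ is the principal submatrix on $S$.

The minor summation formula~\cite{IW} states that $\sum_S\det T_S\,\Pf J_S=\Pf(TJT^{\mathsf T})$. Write $J=DR$, where $D=\operatorname{diag}(1/w(k))$ and $R$ is the reflection $k\to-k$. Since $T$ commutes with this reflection, squaring gives
\begin{equation}\label{eq:det}
K^2=\frac{\det(TDT^{\mathsf T})}{\det D_{\Lambda_L}} .
\end{equation}

For the COE with odd $L$, de Bruijn's Pfaffian acquires a border $\int e^{ik\theta}d\theta=2\pi\delta_{k,0}$. Expanding along the border removes row and column $0$, and the other entries are as in Eq.~\eqref{eq:J}. Let $D'$ be $D$ with its $k=0$ entry set to zero, and let $z$ be the $k=0$ column of $T$. The numerator of Eq.~\eqref{eq:det} is then replaced by $z^{\mathsf T}\operatorname{adj}(TD'T^{\mathsf T})z$. This is the coefficient of $1/w(0)$ in $\det[TD'T^{\mathsf T}+zz^{\mathsf T}/w(0)]$. The denominator changes in the same way, so Eq.~\eqref{eq:det} holds in the limit $w(0)\to0$.

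The matrix $T$ couples only indices that are congruent modulo $t$. The set $\Lambda_L$ splits into $r$ classes of size $N+1$, whose centers form $\Lambda_r$, and $t-r$ classes of size $N$, whose centers form $\Lambda_{t-r}$. Consider a class of size $n$ centered at $ct$. Its block of $T$ has $n$ rows of the form $(1,2,1)$ and $n+2$ columns, located at $k=ty_a$, where
\begin{equation}
y_a=c+a-b_n,\qquad a=0,\dots,n+1 .
\end{equation}
Deleting columns $a<b$ leaves a block triangular matrix. Two of its diagonal blocks are unit triangular. The third is tridiagonal of size $b-a-1$, with determinant $b-a$. By Cauchy--Binet, the class contributes to $K^2$ the factor
\begin{equation}\label{eq:Gw}
G_n(c)^2=\frac1{w_0w_{n+1}}\sum_{0\le a<b\le n+1}(b-a)^2w_aw_b,\qquad w_a=w(ty_a).
\end{equation}
This expression is regular as $w(0)\to0$, because $y_0$ and $y_{n+1}$ never vanish. It is also unchanged by a rescaling of $w$.

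The double sum equals $S_0S_2-S_1^2$ with $S_j=\sum_a(y_a-y_*)^jw_a$, for any origin $y_*$. Put $m=n+2$ and note that $y_0y_{n+1}=c^2-b_n^2$. For the COE take $w_a=y_a$ and $y_*=c$. Then $(S_0,S_1,S_2)=(mc,\,ma_n^2,\,mca_n^2)$, which gives Eq.~\eqref{eq:GO}. For the CSE take $w_a=1/y_a$ and $y_*=0$. Then $S_1=m$ and $S_2=mc$, so that
\begin{equation}
S_1^2-S_0S_2=m\sum_{u\in\Lambda_m}\frac{u}{u+c}.
\end{equation}
Pairing $u$ with $-u$ gives Eq.~\eqref{eq:GS}. All factors are positive and $K>0$, which proves Eq.~\eqref{eq:main}. A related block splitting of a de Bruijn Pfaffian was used for a discrete ensemble in Ref.~\cite{KR}.

\lsec{Arbitrary Dyson index}
The scaling collapse does not depend on the Pfaffian structure. For every $\beta>0$ and $s>0$ there is a continuous, strictly positive function $f_{\beta,s}$ on $(0,\infty)$ such that
\begin{equation}\label{eq:collapse}
\lim_{L\to\infty}\ \sup_{t\ge1}\left|\frac{\ln K_{\beta,s}(L,t)}L-f_{\beta,s}(t/L)\right|=0 .
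\end{equation}
For any fixed $x_0>0$, the error is $O((\ln L)^{-1/2})$ uniformly in $t\ge x_0L$. There is also a constant $C$, depending only on $\beta$ and $s$, such that
\begin{equation}\label{eq:ramp}
\left|\ln K_{\beta,s}(L,t)-\frac{2s^2}\beta\,t\ln\frac Lt\right|\le Ct\qquad\text{for all }1\le t\le L .
\end{equation}
The scaling function has the limits
\begin{equation}\label{eq:limits}
f_{\beta,s}(x)=\frac{2s^2}\beta\,x\ln\frac1x+O(x)\quad(x\to0),\qquad
f_{\beta,s}(x)\to\ln\frac{\Gamma(2s+1)}{\Gamma(s+1)^2}\quad(x\to\infty).
\end{equation}
Equations~\eqref{eq:collapse}--\eqref{eq:limits} are proved in Appendices A--C.

For $s=1$ the coefficient in Eq.~\eqref{eq:ramp} is $2/\beta$, the initial slope of the single-particle ramp. The many-body growth rate therefore measures the Dyson index. For the CSE, Kramers degeneracy sets $s=2$ and gives the same coefficient as for the COE, in agreement with Eqs.~\eqref{eq:GO} and~\eqref{eq:GS}. At fixed $t$, Ref.~\cite{CMNN} is sharper than Eq.~\eqref{eq:ramp}, since it also determines the prefactor. Its error bounds depend on the number of singularities, whereas Eq.~\eqref{eq:ramp} holds all the way to $t=L$.

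\lsec{Crossover to the unitary ensemble}
Let $U_0$ be a COE or CSE matrix and set $U_\tau=U_0W_\tau$. Here $W_\tau$ is an independent Brownian motion on $U(L)$, normalized by $\langle\tr\,W_\tau\rangle=Le^{-L\tau/2}$. This is the standard model of time-reversal breaking in circular ensembles~\cite{PS}. Characters are eigenfunctions of the Laplacian, so the evolution multiplies $\langle\chi_S\rangle$ by
\begin{equation}
\exp\Big[-\frac\tau2\Big(\sum_{k\in S}k^2-\sum_{p\in\Lambda_L}p^2\Big)\Big].
\end{equation}
This amounts to replacing $J_{kl}$ by $e^{-\tau(k^2+l^2)/2}J_{kl}$. The SFF at every $\tau$ is therefore given by Eqs.~\eqref{eq:main} and~\eqref{eq:Gw}, with
\begin{equation}
w(k)=k\,e^{\tau k^2}\quad(\text{COE}\to\text{CUE}),\qquad w(k)=k^{-1}e^{\tau k^2}\quad(\text{CSE}\to\text{CUE}).
\end{equation}
Each factor~\eqref{eq:Gw} stays positive, because it is continuous in $\tau$ and the product $K^2$ never vanishes. It depends on $\tau$ only through $\tau t^2$. As $\tau\to\infty$ the term $(a,b)=(0,n+1)$ dominates, so $G_n\to n+1$ and Eq.~\eqref{eq:CUE} is recovered.

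\lsec{Discussion}
One product formula now covers Dyson's three classes and both crossovers to the unitary class. The scaling collapse and the exponential ramp hold at every strength of level repulsion. The piecewise exponential shape found in Ref.~\cite{FVI} is absent in the other two classes, and the singularities at $t=L/N$ distinguish all three.

Several questions remain. We have no closed form for $f_{\beta,s}$ at general $\beta$, and we have not identified the coefficient of the $O(t)$ term in Eq.~\eqref{eq:ramp}. The rate $(\ln L)^{-1/2}$ is far from the true rate in the solvable cases. Since $f_{\beta,s}$ is the free energy of a log-gas in a periodic potential, its singularities may be related to the conductor--insulator transitions discussed in Ref.~\cite{Forrester}.

\lsec{Appendix A: The log-gas in gap variables}
Constants $C$ depend only on $\beta$ and $s$, and in Appendix B also on $x_0$. Order the points $X_j=L\theta_j/2\pi$ and extend them by $X_{j+L}=X_j+L$. After a rotation, the weight of a point is
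\[
v(X)=|2\sin\pi xX|^{2s}\le4^s .
\]
Define
\begin{equation}
\phi(y)=y-1-\ln y\ge0,\qquad \psi_{ij}=(j-i)\,\phi\!\left(\frac{X_j-X_i}{j-i}\right),\qquad H=\sum_{i=1}^L\sum_{j>i}\frac{\psi_{ij}}{j-i}.
\end{equation}
Convexity in these gap variables has been used for the log-gas in Refs.~\cite{SS,Leble}.

For $0<d,m<L$, the product formula for the sine gives
\[
\frac{\sin(\pi d/L)}{\sin(\pi m/L)}=\prod_{k\ge0}\frac{(d+kL)(L-d+kL)}{(m+kL)(L-m+kL)} .
\]
Apply this with $d=X_{i+m}-X_i$ and multiply over $i$ and $m$. The linear terms of $\phi$ cancel because $\sum_{i=1}^L(X_{i+m}-X_i)=mL$, and we obtain $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|=L^{L/2}e^{-H}$. Thus
\begin{equation}
K_{\beta,s}=\frac{Z(L,t)}{Z_\beta},\qquad Z(L,t)=\int e^{-\beta H}\prod_{j=1}^Lv(X_j)\,dX .
\end{equation}
The domain is $0\le X_1<L$, $X_1<\dots<X_L<X_1+L$, and $Z_\beta$ is the same integral with $v=1$. Dyson's integral~\cite{Mehta} and Stirling's formula give
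\begin{equation}\label{eq:Z0}
Z_\beta=\frac{L^{L-\beta L/2}\,\Gamma(1+\beta L/2)}{(L-1)!\,\Gamma(1+\beta/2)^L}=e^{c_\beta L+O(\ln(L+1))}
\end{equation}
for a constant $c_\beta$. Since $\ln v$ has mean zero, Jensen's inequality gives $K_{\beta,s}\ge1$.

Let $\mu$ be the probability measure associated with either $Z(L,t)$ or $Z_\beta$. Then $\mu(e^{\beta H/2})\le4^{sL}Z_{\beta/2}/Z_\beta\le e^{CL}$, and hence $\mu(H)\le CL$. By cyclic relabeling, $e_m=\mu(\psi_{i,i+m})/m$ does not depend on $i$. Therefore
\begin{equation}\label{eq:energy}
\sum_{m\ge1}e_m\le C .
\end{equation}
We also use three elementary inequalities, the first of which follows from the convexity of $\phi$:
\begin{equation}\label{eq:elem}
\psi_{ik}\le\psi_{ij}+\psi_{jk},\qquad \phi(1+y)\le y^2\ \ (y\ge-\tfrac12),\qquad \phi(1+y)\ge\frac{y^2}{2(1+\max(y,0))} .
\end{equation}

\lsec{Appendix B: Proof of the scaling collapse}
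We cut one system into blocks and use them to assemble another. This follows the screening strategy of Ref.~\cite{LS}, implemented here directly in the gap variables.

\textbf{Lemma.} \emph{Fix $x_0\in(0,1)$ and let $M$ be large enough. Suppose that $L,L'\ge M$, that $x=t/L$ and $x'=t'/L'$ are at least $x_0$, and that $|\ln(x/x')|\le1/M$. Then, with $\epsilon=(\ln M)^{-1/2}$,}
\begin{equation}
\left|\frac{\ln Z(L,t)}L-\frac{\ln Z(L',t')}{L'}\right|\le C\epsilon .
\end{equation}

\emph{Step 1: choice of block size.} Let $\mu$ be the measure associated with $Z(L,t)$, and set
\[
\sigma_n=ne_n+\frac1n\sum_{a=1}^na\ln(8n/a)\,e_a .
\]
By Eq.~\eqref{eq:energy}, $\sum_n\sigma_n/n\le C$. Hence some $n\in[M^{1/8},M^{1/4}]$ has $\sigma_n\le C\epsilon^2$. Put $\ell=\lceil\epsilon n\rceil$, so that $\sqrt n\le\ell\le n/10$.

For a block of points $Y_0<\dots<Y_n$, define an internal energy and a boundary penalty:
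\[
E=\sum_{0\le i<j\le n}\frac{\psi_{ij}}{j-i},\qquad
B=\sum_{a=1}^n\ln(8n/a)\,(\psi_{0a}+\psi_{n-a,n})+\frac{n^2}\ell\,\psi_{0n}.
\]
Any $n+1$ consecutive points satisfy $\mu(B)\le(2n+n^2/\ell)\sigma_n\le C\epsilon n$. Let
\[
W=x\int_{0\le Y_0<1/x}e^{-\beta E-AB}\prod_{j=0}^nv(Y_j)\,dY .
\]
The constant $A>0$ depends only on $\beta$ and $x_0$ and is fixed in Step 4.

\emph{Step 2: cutting.} Select $k=\lfloor L/(n+1)\rfloor$ consecutive disjoint blocks. Jensen's inequality gives
\[
Z(L,t)\le e^{Ak\mu(B)}\int e^{-\beta H-A\sum B}\prod_jv(X_j)\,dX .
\]
All terms of $H$ are nonnegative, so we may keep only the internal energies and the remaining nearest-neighbor terms. We integrate from the last point to the first.

Each leftover point contributes at most $C$. The weight of a block is a $1/x$-periodic function of $Y_0$ with mean $W$. The function $e^{-\beta\phi}$, extended by zero to negative arguments, is unimodal with maximum $1$. A block that follows another point therefore contributes at most
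\[
\frac Wx\,\sup_y\sum_{p\in\mathbb Z}e^{-\beta\phi(y+p/x)}\le W\left(\frac1x+\int_0^\infty e^{-\beta\phi(y)}dy\right)\le CW .
\]
The first block contributes $LW$. Thus
\begin{equation}\label{eq:cut}
\ln Z(L,t)\le k\ln W+C\epsilon L .
\end{equation}
Since $Z(L,t)\ge Z_\beta\ge e^{-CL}$, this implies $W\ge e^{-Cn}$. Keeping only the nearest-neighbor terms of $E$ gives $W\le e^{Cn}$.

By Eq.~\eqref{eq:elem}, a block with $|Y_n-Y_0-n|>\ell/4$ has $B\ge n\ell/64$. Such blocks contribute at most $e^{Cn-An\ell/64}\le W/2$ to $W$, and we discard them.

\emph{Step 3: rescaling.} Multiply the remaining blocks by $x/x'$, which converts the weight at frequency $x$ into the weight at frequency $x'$. Each $\psi_{ij}$ changes by $O(n/M)$. Hence $E$, $B$ and the logarithm of the Jacobian change by $O(n^3/M)=O(1)$. Let $W'$ be defined like $W$, with $x'$ in place of $x$ and with the restriction $|Y_n-Y_0-n|\le\ell/4+1$. Then $W'\ge W/C$.

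\emph{Step 4: gluing.} Divide the $L'$ gaps of the second system into $k'=\lfloor L'/(n+\ell)\rfloor$ cells. Each cell consists of a block of $n$ gaps followed by a buffer of $\ell$ or $\ell+1$ gaps. This is possible because $k'\ge n+\ell$. We restrict the integral $Z(L',t')$ in three ways.
\begin{itemize}
\item A block whose first label is $j$ starts in $[j,\,j+\lceil x'\rceil/x')$. This interval consists of whole periods and has length between $1$ and $1+1/x_0$.
\item Every block obeys the restriction in $W'$. The length of the following buffer then differs from its number of gaps by an amount $\delta$, with $|\delta|\le|Y_n-Y_0-n|+C\le\ell/3$.
\item The interior points of each buffer lie in windows of length $1/8$ centered on equally spaced sites. Every buffer gap is then at least $1/2$, and the integral of $v$ over a window is at least $1/C$.
\end{itemize}
We claim that all these configurations satisfy
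\begin{equation}\label{eq:glue}
H\le\sum_{\rm cells}\big[E+C_1(B+\ell)\big],
\end{equation}
where $C_1$ depends only on $x_0$.

To prove this, put $u_i=X_i-i$. Every point lies between the starts of two consecutive blocks, so $|u_i|\le2n$. By the last inequality in Eq.~\eqref{eq:elem}, the $a$th point of a block has $u_i^2\le C(1+n\psi_{0a})$. Likewise $\delta^2\le C(1+n\psi_{0n})$, and the same bound holds for $u_i^2$ in the buffer.

A pair with $m=j-i>8n$ contributes at most $(u_j-u_i)^2/m^2$ to $H$. The sum over such pairs is at most $(C/n)\sum_iu_i^2$, which is at most $C(1+B)$ per cell.

Now take a pair with $m\le8n$ that does not lie within one block. Cut $[i,j]$ at the ends of blocks and apply the first inequality in Eq.~\eqref{eq:elem}. Each resulting piece enters $H$ with weight $1/m$, and there are three kinds.
\begin{itemize}
\item An initial or final part of a block, with $a<n$ gaps, occurs for at most one pair of each length $m>a$. Its total weight is at most $\ln(8n/a)$.
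\item A whole block occurs for at most $m$ pairs of length $m$. Its total weight is at most $8n$.
\item A piece of a buffer with $b$ gaps has $\psi\le C(b\delta^2/\ell^2+1/b)$. At most $m+\ell$ pairs of length $m$ overlap a given buffer. The largest overlap lies between $\min(m,\ell)$ and $\min(m,\ell+1)$, and each smaller value of $b$ occurs twice.
\end{itemize}
The first two kinds contribute at most $CB$ per cell. The third contributes at most
\[
C\sum_{m\le8n}\left[\frac{\delta^2}\ell+\frac{\ln n}m+\frac{m+\ell}{m\min(m,\ell)}\right]
\le C\left(\frac{n\delta^2}\ell+\ln^2n+\ell+\frac n\ell\right)\le C(B+\ell).
\]
This proves Eq.~\eqref{eq:glue}.

Choose $A=\beta C_1$ and integrate over the buffers and then the blocks. This gives $Z(L',t')\ge(W'e^{-C\ell})^{k'}$, and hence
\[
\ln Z(L',t')\ge k'\ln W-C\epsilon L' .
\]
We have $|\ln W|\le Cn$ and $|k/L-k'/L'|\le C\epsilon/n$. Comparison with Eq.~\eqref{eq:cut} proves one direction of the Lemma. Exchanging the two systems proves the other.\hfill$\square$

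For each $x>0$, the Lemma and Eq.~\eqref{eq:Z0} show that $L^{-1}\ln K_{\beta,s}(L,\lceil xL\rceil)$ is a Cauchy sequence. Call its limit $f_{\beta,s}(x)$. Passing to the limit in the Lemma shows that $f_{\beta,s}$ is uniformly continuous in $\ln x$ on $[x_0,\infty)$. Comparing $(L,t)$ with $(pL,pt)$ as $p\to\infty$ gives the error $O((\ln L)^{-1/2})$ for $t\ge x_0L$.

Equation~\eqref{eq:ramp}, proved independently below, gives the first limit in Eq.~\eqref{eq:limits}. It also shows that for $t\le x_0L$ both terms in Eq.~\eqref{eq:collapse} are $O(x_0\ln(e/x_0))$. Letting $x_0\to0$ proves Eq.~\eqref{eq:collapse}.

Finally, at fixed $L$ the phases $t\theta_j$ become independent and uniform as $t\to\infty$, by the Riemann--Lebesgue lemma. Hence $K_{\beta,s}\to[\Gamma(2s+1)/\Gamma(s+1)^2]^L$. The uniform error bound and uniform continuity then give the second limit in Eq.~\eqref{eq:limits}.

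\lsec{Appendix C: Proof of the ramp law}
\emph{Upper bound.} Let $P_n(z)=\prod_{j=1}^n(1-ze^{-i\theta_j})$ for the circular $\beta$ ensemble of size $n$. We use two known results.

The first is the Killip--Nenciu model, in the form given in Refs.~\cite{KN,CMN}. There are independent, rotationally invariant variables $\alpha_0,\alpha_1,\dots$ in the unit disk and $\eta$ on the unit circle with the following property. For every $n$, the polynomial $P_{n+1}$ has the law of $\Phi_n^*(1-\eta\,\mathsf b_n)$, where
\[
\Phi_0^*=1,\qquad\Phi_{n+1}^*=\Phi_n^*(1-\alpha_n\mathsf b_n).
\]
The function $\mathsf b_n(z)$ depends only on $\alpha_0,\dots,\alpha_{n-1}$ and satisfies $|\mathsf b_n(z)|\le|z|$ in the disk.

The second is Johansson's Szeg\H o theorem for general $\beta$~\cite{Johansson,Lambert}. For a smooth real function $F$ with mean zero,
\[
\lim_{n\to\infty}\big\langle e^{\sum_{j=1}^nF(\theta_j)}\big\rangle_\beta=\exp\Big(\frac2\beta\sum_{k\ge1}k|\hat F_k|^2\Big).
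\]
The monotonicity argument below is in the spirit of the martingales of Ref.~\cite{CN}. For $\beta\le2$, a sub-Gaussian bound of the same type was obtained in Ref.~\cite{Gorbunov}.

Fix $0<\zeta<1$ and let $z_1,\dots,z_t$ be the roots of $z^t=\zeta$. Set
\[
R_n=\Big\langle\prod_{k}|P_n(z_k)|^{2s}\Big\rangle,\qquad Q_n=\Big\langle\prod_k|\Phi_n^*(z_k)|^{2s}\Big\rangle .
\]
For $|y|<1$, the average of $\ln|1-ye^{i\varphi}|$ over $\varphi$ vanishes. Jensen's inequality, applied to the phase of $\alpha_n$ or to $\eta$, therefore gives $Q_n\le Q_{n+1}$ and $Q_n\le R_{n+1}$. Also $R_L\le4^{st}Q_{L-1}$. Johansson's theorem with $F=s\ln|1-\zeta e^{it\theta}|^2$ now yields
\[
R_L\le4^{st}\lim_{n\to\infty}R_n=4^{st}(1-\zeta^2)^{-2s^2t/\beta}.
\]
Since $|1-\zeta e^{i\varphi}|^2\ge\zeta|1-e^{i\varphi}|^2$, we have $K_{\beta,s}\le\zeta^{-sL}R_L$. The choice $\zeta^2=L/(L+t)$ gives
\begin{equation}
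K_{\beta,s}(L,t)\le(4\sqrt e)^{st}\,(1+L/t)^{2s^2t/\beta},
\end{equation}
which implies the upper bound in Eq.~\eqref{eq:ramp}.

\emph{Lower bound.} We push the points away from the zeros of $v$, using a change of variables as in Ref.~\cite{Johansson}. For $0<a\le\nu/6$, let $\xi$ be the odd, continuous, $\nu$-periodic function with slope $1$ on $[-a,a]$ and slope $-\kappa$ on $[a,\nu-a]$. Here $\kappa=2a/(\nu-2a)\le1/2$.

Substitute $X\to X+\xi(X)$ in $Z(L,t)$ and apply Jensen's inequality in the unweighted ensemble. In that ensemble the position of a point is uniform and independent of the gaps. The result is
\begin{equation}\label{eq:transport}
\frac{\ln K_{\beta,s}}t\ge\int_0^\nu\big[\ln v(X+\xi)+\ln(1+\xi')\big]dX-\beta\nu\sum_{m\ge1}\langle h(d_m)\rangle .
\end{equation}
Here $d_m=X_{i+m}-X_i$ and
\[
h(d)=\overline{\phi(1+\Delta/d)},\qquad\Delta=\xi(X+d)-\xi(X),
\]
where the bar averages over $X$. To obtain the last term of Eq.~\eqref{eq:transport}, note that a pair changes its energy by $\Delta/m-\ln(1+\Delta/d_m)$ and that $\overline\Delta=0$.

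The Jacobian term is $O(a)$. Since $\ln v$ has mean zero,
\begin{equation}\label{eq:gain}
\int_0^\nu\ln v(X+\xi)\,dX=\Big(\frac12-\frac1{1-\kappa}\Big)\int_{-2a}^{2a}\ln v\,dX=4as\ln(\nu/a)+O(a).
\end{equation}

We next bound $h$. We have $|\Delta|\le2a$ and $-\frac12\le\Delta/d\le1$. Moreover $\Delta=(1+\kappa)(V-\overline V)$, where $V$ is the length of the intersection of $[X,X+d]$ with $[-a,a]+\nu\mathbb Z$. For $d\le\nu$ we have $0\le V\le2a$ and $\overline V=2ad/\nu$, so
\[
\overline{\Delta^2}\le4a^2(1+\kappa)^2d/\nu .
\]
For $d>\nu$ this bound follows from $|\Delta|\le2a$. Also $\overline{(\Delta/d)^2}\le\overline{\xi'^2}\le4a/\nu$. Using $\phi(1+y)\le\min(y^2,\,y^2/2+|y|^3)$ for $y\ge-\frac12$, we obtain
\begin{equation}\label{eq:h}
h(d)\le\min\left\{\frac{4a}\nu,\ \ \frac{4a^2}{d^2},\ \ \frac{2a^2(1+\kappa)^2}{\nu d}\Big(1+\frac{4a}d\Big)\right\}.
\end{equation}

The event $d_m<m/2$ has probability at most $e_m/\phi(1/2)$. By the first bound in Eq.~\eqref{eq:h} and by Eq.~\eqref{eq:energy}, these events contribute at most $Ca/\nu$ to the sum in Eq.~\eqref{eq:transport}. On the complementary events we use the second bound for $m>\nu$ and the third for $m\le\nu$. In the latter case,
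\[
\frac1{d_m}\le\frac1m+\frac2m\Big(1-\frac{d_m}m\Big)_+,\qquad\Big\langle\Big(1-\frac{d_m}m\Big)_+\Big\rangle\le\sqrt{2e_m},
\]
by Eq.~\eqref{eq:elem}. The Cauchy--Schwarz inequality gives $\sum_m\sqrt{e_m}/m\le C$.

Now take $a=s/\beta$ and $\nu\ge\max(1,6a)$. The preceding estimates give $\nu\sum_m\langle h(d_m)\rangle\le2a^2\ln\nu+C$. Therefore
\[
\frac{\ln K_{\beta,s}}t\ge(4as-2\beta a^2)\ln\nu-C=\frac{2s^2}\beta\ln\nu-C .
\]
For $1\le\nu<6s/\beta$ the same bound follows from $K_{\beta,s}\ge1$. This completes the proof of Eq.~\eqref{eq:ramp}.

\emph{Positivity.} Keep $\nu$ in a compact subset of $(0,\infty)$ and let $a\to0$. The first two bounds in Eq.~\eqref{eq:h} give $\sum_m\langle h(d_m)\rangle=O(a)$, while the gain~\eqref{eq:gain} is of order $a\ln(1/a)$. For small fixed $a$, the right side of Eq.~\eqref{eq:transport} is thus bounded below by a positive constant independent of $L$. Hence $f_{\beta,s}(x)>0$ for every $x>0$.

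\end{document}
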